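\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A Convergent Self-Consistent Field Method for Differentially Rotating Stars in Full General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A self-consistent field method is constructed for differentially rotating stars in full general relativity, with the baryon mass and the distribution $j(m)$ of specific angular momentum prescribed. The Euler equation is reduced, without approximation, to a shooting problem in one variable, which is solved in every cycle. No damping is used. In Newtonian gravity the iteration is proved to lower the energy and to approach the set of equilibria from every bound initial guess with the usual symmetries. Its local convergence factor is less than one exactly when the second variation of the energy is positive. Near any such star with matter at its center, however fast it rotates, the relativistic iteration is proved to converge geometrically to an exact solution of Einstein's equations, provided that the compactness is small enough.
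\end{abstract}

\maketitle

\section{Introduction}

An axisymmetric collapse without viscosity conserves the baryon mass and the specific angular momentum of each fluid ring. The natural data for a newborn neutron star are therefore its baryon mass $M_0$ and the function $j(m)$ of its progenitor, where $m$ is the baryon mass enclosed by a surface of constant specific angular momentum~\cite{liu01}. Newtonian stars with these data have long been computed by the self-consistent field (SCF) method~\cite{om68,hachisu86,pickett96}. The standard relativistic SCF codes~\cite{keh89,cst92} instead need a rotation law $u^0u_\varphi=F(\Omega)$, and the function $F$ belonging to a given $j(m)$ is not known in advance.

Liu~\cite{liu02} overcame this difficulty at first post-Newtonian (1PN) order. He found that the largest ratio $\beta=T/|W|$ of kinetic to binding energy reached in accretion induced collapse is 8\% below its Newtonian value, and he estimated the neglected terms at about 3\%. The convergence of his iteration is empirical. For very flattened stars it requires that more than 90\% of each update be discarded, and an outer search is needed to reach the desired mass and angular momentum.

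Okawa \textit{et al.}~\cite{okawa22} have since computed stars in full general relativity with a mass and an angular momentum attached to each node of a Lagrangian mesh. Their scheme handles strong fields and baroclinic matter. It relies on special multidimensional root finders, and its convergence is also established by experiment.

Few theorems on such iterations are available. Price, Markakis and Friedman~\cite{price09} analyzed the linearized SCF iteration for spherical Newtonian stars. Schaudt and Pfister~\cite{schaudt96} treated the interior and exterior Dirichlet problems of a relativistic star, under conditions on the boundary data. Andr\'easson, Kunze and Rein~\cite{akr24} proved that a mass-preserving algorithm for the spherical Vlasov--Poisson system has a fixed point, and noted numerical evidence that such algorithms converge only for stable states. Slowly rotating stars with weak fields have been constructed rigorously by other means~\cite{heilig95,makino}. We know of no convergence proof for an SCF method that applies to rapidly rotating stars, in either theory of gravity.

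This paper has two aims. The first is to remove the post-Newtonian truncation from Liu's method. We show that the surfaces of constant $j$ have a label in terms of which the exact Euler equation takes its Newtonian form. The second is to build on this an iteration whose convergence can be proved. Its main feature is that the centrifugal potential is computed from the \emph{new} density. In Newtonian gravity this makes it an instance of the convex--concave procedure, which has been used for vortex flows, for the Hartree equation and in optimization~\cite{et88,aj94,yr03}.

Section~\ref{sec:form} derives the equations, and Section~\ref{sec:num} describes the iteration. In Section~\ref{sec:results} we prove global convergence in Newtonian gravity, find the exact convergence factor, and state the convergence theorem in general relativity. That theorem is proved in the Appendix. Section~\ref{sec:con} summarizes the results and their limitations. All results are analytical.

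\section{\label{sec:form}Formalism}

We set $G=1$ and keep the speed of light $c$. The signature is $(-+++)$. The coordinates are $x^0=ct$ and $(x,y,z)$, with associated cylindrical coordinates $(\varpi,\varphi,z)$. All configurations are stationary, axisymmetric, and invariant under $z\to-z$ and under $(t,\varphi)\to(-t,-\varphi)$.

\subsection{Relativistic hydrodynamics}

The barotropic equation of state is specified by the rest mass density $\rho=\varrho(H)$ as a function of the specific enthalpy $H$, which excludes the rest energy. The pressure $P$ and the energy density $\epsilon$ are given by
\begin{equation}
P=\int_0^H\varrho(H')\,dH' ,\qquad \epsilon+P=\rho c^2h ,\qquad h=1+H/c^2 .
\end{equation}
We make two assumptions throughout.

(E) The function $\varrho\in C^1(\mathbb{R})$ vanishes for $H\le0$, has $\varrho'>0$ for $H>0$, and is unbounded. The ratio $\varrho(H)/H^3$ tends to $\infty$ as $H\to0^+$ and to $0$ as $H\to\infty$.

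(J) The function $j$ is continuous and nondecreasing on $[0,M_0]$, is $C^1$ on $[0,M_0)$, and has $j(0)=0$.

The growth conditions in (E) are of the type introduced by Auchmuty and Beals~\cite{ab71}. They admit polytropes of index $1<n<3$, and also matter with a soft envelope and a stiff core. Assumption (J) contains Rayleigh's stability condition and admits rigidly rotating progenitors.

The four-velocity is $u=\Gamma[\partial_0+(\Omega/c)\partial_\varphi]$, where
\begin{equation}
\Gamma=\left[-g_{00}-2g_{0\varphi}\Omega/c-g_{\varphi\varphi}\Omega^2/c^2\right]^{-1/2} .
\label{Gamma}
\end{equation}
With $R^2=g_{\varphi\varphi}$ and $\omega=-cg_{0\varphi}/g_{\varphi\varphi}$, the conserved angular momentum per unit baryon mass is
\begin{equation}
j=chu_\varphi=h\Gamma R^2(\Omega-\omega) .
\label{jdef}
\end{equation}
For such a flow, energy-momentum conservation reduces to the Euler equation~\cite{bardeen70}
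\begin{equation}
d\ln h=d\ln\Gamma-\frac{\Gamma j}{hc^2}\,d\Omega .
\label{euler}
\end{equation}
Where $j$ and $\Omega$ are positive, we define
\begin{equation}
\mu=c^2\left(\frac{h}{\Gamma}-1\right) ,\qquad s=\sqrt{\frac{j}{\Omega}} ,\qquad \psi=\mu+\frac12 j\Omega .
\label{defs}
\end{equation}
The length $s$ reduces to $\varpi$ in the Newtonian limit. It is a variant of the von Zeipel parameter of disk theory~\cite{vz}, which is formed with $-u_\varphi/u_0$ in place of $j$.

\begin{proposition}\label{prop:euler}
In any metric with the above symmetries, Eq.~(\ref{euler}) is equivalent to $d\psi=(j^2/s^3)\,ds$.
\end{proposition}

\textit{Proof.} Multiplying Eq.~(\ref{euler}) by $c^2h/\Gamma$ gives Bardeen's form $d\mu=-j\,d\Omega$. This is equivalent to
\[
d\psi=\tfrac12(\Omega\,dj-j\,d\Omega)=\tfrac12\Omega^2\,d(j/\Omega)=(j^2/s^3)\,ds .\qquad\square
\]

Let $m(\xi)$ be the baryon mass in the region $s<\xi$. The Euler equation and the rotation law $j(m)$ then both hold if $\psi$, $\Omega$ and $\mu$ are the following functions of $s$:
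\begin{equation}
\psi(s)=C+\int_0^s\frac{j(m(\xi))^2}{\xi^3}\,d\xi ,\qquad
\Omega=\frac{j(m(s))}{s^2} ,\qquad \mu=\psi-\frac12s^2\Omega^2 .
\label{psi}
\end{equation}
These are the Newtonian formulas, but they are exact. They also give the unknown rotation law in parametric form, since $cF=j/(1+\mu/c^2)$.

The metric enters through three functions. Equations~(\ref{jdef}) and~(\ref{defs}) give the label and the enthalpy:
\begin{align}
s&=\Gamma R\left[(1+\mu/c^2)(1-\omega/\Omega)\right]^{1/2} , \label{s}\\
H&=\psi-V ,\qquad V=\tfrac12s^2\Omega^2-(\Gamma-1)(c^2+\mu) . \label{V}
\end{align}
The baryon mass element is $w\rho\,d^3x$, where
\begin{equation}
w=\Gamma\sqrt{-g}
\label{w}
\end{equation}
and $g$ is the determinant in Cartesian coordinates.

As a check, we expand Eq.~(\ref{s}) in the 1PN metric of Ref.~\cite{liu02}. In the notation of that paper, $s^2=\varpi^2[1+(\mu+K)/c^2]$ with $K=v^2-4U+Q/v$. Since $\Omega$ and $\mu$ are constant where $s$ is, we recover Liu's solution of the rotational constraint,
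\[
\Omega(\varpi,z)=\Omega(\varpi,0)+\frac{\varpi\,\partial_\varpi\Omega(\varpi,0)}{2c^2}\,[K(\varpi,z)-K(\varpi,0)] .
\]

Let $\mathcal{J}(m)=\int_0^mj(m')^2\,dm'$. An integration by parts gives the rotational kinetic energy:
\begin{equation}
T=\frac12\int\Omega j\,dm=\int_0^\infty\frac{\mathcal{J}(m(\xi))}{\xi^3}\,d\xi .
\label{T}
\end{equation}
The gravitational energy is $W=(M-M_p)c^2-T$. Here $M_pc^2=\int\epsilon w\,d^3x$, and the Komar mass is given by $Mc^2=\int(\epsilon+3P+2\rho\Gamma\Omega j)\sqrt{-g}\,d^3x$. Hence
\begin{equation}
W=3T+\int\left[3P-(\Gamma-1)\epsilon\right]\sqrt{-g}\,d^3x .
\label{W}
\end{equation}

\subsection{Field equations}

Write $g_{\alpha\beta}=\eta_{\alpha\beta}+k_{\alpha\beta}/c^2$ and $Z_\nu=g^{\alpha\beta}(\partial_\alpha g_{\beta\nu}-\frac12\partial_\nu g_{\alpha\beta})$. The Ricci tensor is~\cite{cb09}
\begin{equation}
R_{\alpha\beta}=-\tfrac12g^{\gamma\nu}\partial_\gamma\partial_\nu g_{\alpha\beta}+\nabla_{(\alpha}Z_{\beta)}+\mathcal{Q}_{\alpha\beta}(g,\partial g) ,
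\label{ricci}
\end{equation}
where $\mathcal{Q}$ is quadratic in $\partial g$, with coefficients polynomial in the inverse metric. Omitting the term in $Z$ gives the reduced Einstein equations. For a stationary metric they are
\begin{align}
\Delta k_{\alpha\beta}&=-16\pi S_{\alpha\beta}+c^{-2}\mathcal{N}_{\alpha\beta}(k) , \label{field}\\
S_{\alpha\beta}&=\rho h\,u_\alpha u_\beta+\left(\tfrac12\rho h-P/c^2\right)g_{\alpha\beta} , \label{S}\\
\mathcal{N}_{\alpha\beta}&=2\mathcal{Q}_{\alpha\beta}(g,\partial k)-c^2(g^{il}-\delta^{il})\partial_i\partial_lk_{\alpha\beta} .
\end{align}
Here $\Delta$ is the flat Laplacian and $i,l$ are spatial indices. A solution with $Z=0$ solves the full Einstein equations.

As $c\to\infty$, $S$ tends to $\rho I/2$, where $I$ is the $4\times4$ unit matrix. The solution is then $k=-2U[\rho]\,I$, with
\[
U[\rho](x)=-\int\frac{\rho(x')}{|x-x'|}\,d^3x' .
\]

\section{\label{sec:num}Numerical method}

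The fluid variables are defined on a cylinder $\B=\{\varpi\le L,\ |z|\le L\}$, and the metric on all of space. The state of the iteration is $X=(k,\Omega,\mu)$, where $\Omega>0$ and $\mu$ are continuous functions on $\B$. A cycle $X\mapsto X^+$ has four steps.

\begin{enumerate}
\item Evaluate $\Gamma$, $s$, $V$ and $w$ at each point from Eqs.~(\ref{Gamma}) and (\ref{s})--(\ref{w}).
\item Find two functions $m(\xi)$ and $\psi(\xi)$, and a constant $C$, such that
\begin{align}
m(\xi)&=\int_{\B\cap\{s<\xi\}}w\,\varrho\big(\psi(s(x))-V(x)\big)\,d^3x , \label{shoot1}\\
\psi(\xi)&=C+\int_0^\xi\frac{j(m(\xi'))^2}{\xi'^3}\,d\xi' ,\qquad m(\infty)=M_0 . \label{shoot2}
\end{align}
\item Set $H^+=\psi(s)-V$ and $\rho^+=\varrho(H^+)$. Take $\Omega^+$ and $\mu^+$ from Eq.~(\ref{psi}).
\item Solve $\Delta k^+=-16\pi S+c^{-2}\mathcal{N}(k)$ with $k^+\to0$ at infinity. The source $S$ is formed from $H^+$ and the old $g$ and $u$, and vanishes outside $\B$.
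\end{enumerate}

Step~2 is an outward integration in $\xi$ with one shooting parameter. It imposes $M_0$ and $j(m)$, and so the total angular momentum, in every cycle. No outer search is needed. The following lemma shows that this step can always be carried out, whatever the field strength, as long as $s$ increases with $\varpi$. Here and below, $A$ denotes a constant whose value may change from one formula to the next.

\begin{lemma}\label{lem:shoot}
Let $V$, $w>0$ and $s/\varpi>0$ be continuous on $\B$. Let $s$ be Lipschitz, with $\partial_\varpi s$ bounded below by a positive constant. Then Eqs.~(\ref{shoot1}) and~(\ref{shoot2}) have exactly one solution.
\end{lemma}

\textit{Proof.} Extend $j$ as a constant beyond $M_0$, and for the moment fix $C$ and ignore the condition on $m(\infty)$. The hypotheses give
\begin{equation}
\mathrm{vol}\{\xi_1\le s<\xi_2\}\le A\,\xi_2(\xi_2-\xi_1) .
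\label{vol}
\end{equation}
Thus $m/\xi^2$ and $\psi$ obey a Volterra system, which is locally Lipschitz while $m<M_0$. Picard iteration gives a unique solution near $\xi=0$. It continues for all $\xi$, because $\psi'\le j(M_0)^2/\xi^3$. If $m$ reaches $M_0$, then $j(m)$ is constant from there on, so uniqueness persists.

Let $C_2>C_1$. Up to the first point at which $\psi_2=\psi_1$ we have $m_2\ge m_1$, and therefore $\psi_2-\psi_1\ge C_2-C_1$. So no such point exists. It follows that $m(\infty)$ is nondecreasing in $C$, and strictly increasing where it is positive. It is continuous in $C$ by uniqueness and the Arzel\`a--Ascoli theorem. It vanishes for $C\le\min V$ and is at least $\int w\varrho(C-V)\,d^3x$, which is unbounded in $C$. Hence it equals $M_0$ for exactly one $C$. $\square$

At a fixed point of the cycle, Eqs.~(\ref{psi}) and~(\ref{V}) give $h=\Gamma(1+\mu/c^2)$. Equation~(\ref{s}) then shows that $s^2\Omega=j(m(s))$ is the physical angular momentum~(\ref{jdef}). By Proposition~\ref{prop:euler}, a fixed point satisfies the Euler equation exactly. It has the prescribed $M_0$ and $j(m)$, and it solves Eq.~(\ref{field}).

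For $c=\infty$ we have $s=\varpi$, $w=1$ and $V=-k_{00}/2$. The cycle then becomes the \emph{Newtonian iteration}
\begin{equation}
\rho_{N+1}=\varrho(\psi_{N+1}-U_N) ,\qquad U_N=U[\rho_N] ,\qquad
\psi_{N+1}'=\frac{j(m_{N+1})^2}{\varpi^3} ,
\label{newt}
\end{equation}
where $m_N(\varpi)$ is the mass of $\rho_N$ inside the cylinder of radius $\varpi$. The usual schemes have $m_N$ in place of $m_{N+1}$. We start with this iteration, and switch to finite $c$ after it has nearly converged.

\section{\label{sec:results}Results}

\subsection{Global convergence in Newtonian gravity}

The Newtonian energy is~\cite{ab71}
\begin{equation}
E[\rho]=\int e(\rho)\,d^3x+T[\rho]+\frac12\int\rho\,U[\rho]\,d^3x .
\end{equation}
Here $e'$ is the inverse function of $\varrho$, $e(0)=0$, and $T$ is given by Eq.~(\ref{T}) with $s=\varpi$. We call a density \emph{admissible} if it is nonnegative, bounded, compactly supported, axisymmetric, even in $z$, nonincreasing in $|z|$, and of mass $M_0$.

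Under dilation of an admissible density by a large factor $\ell$ at fixed mass, the three terms of $E$ are $o(\ell^{-1})$, $O(\ell^{-2})$ and a negative multiple of $\ell^{-1}$. Every admissible profile therefore has $E<0$ once it is spread out enough.

\begin{theorem}\label{thm:global}
Let $\rho_0$ be admissible with $E[\rho_0]<0$. For all sufficiently large $L$, the iteration~(\ref{newt}) has the following properties.

(i) The energy decreases:
\begin{equation}
E[\rho_N]-E[\rho_{N+1}]\ge\frac1{8\pi}\int|\nabla(U_{N+1}-U_N)|^2\,d^3x .
\label{descent}
\end{equation}

(ii) The $\rho_N$ are uniformly bounded, and the enthalpy is uniformly negative on $\partial\B$.

(iii) Every subsequence of $(\rho_N)$ has a uniformly convergent subsequence. Every limit is an equilibrium star with mass $M_0$ and distribution $j(m)$.
\end{theorem}

\textit{Proof.} All iterates are admissible, because $U[\rho]$ is even in $z$ and nondecreasing in $|z|$ when $\rho$ is admissible.

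(i) Put $\psi=\psi_{N+1}$ and $H=\psi-U_N$. Then $H=e'(\rho_{N+1})$ where $\rho_{N+1}>0$, and $H\le0$ elsewhere. Convexity of $e$ gives
\[
e(\rho_N)-e(\rho_{N+1})\ge H(\rho_N-\rho_{N+1}) .
\]
The function $\mathcal{J}$ is convex by (J). Since $m_N-m_{N+1}$ vanishes at both ends of $[0,L]$,
\[
T[\rho_N]-T[\rho_{N+1}]\ge\int\psi'\,(m_N-m_{N+1})\,d\varpi=-\int\psi\,(\rho_N-\rho_{N+1})\,d^3x .
\]
For the gravitational term we have the identity
\[
\frac12\int(\rho_NU_N-\rho_{N+1}U_{N+1})\,d^3x=\int U_N(\rho_N-\rho_{N+1})\,d^3x+\frac1{8\pi}\int|\nabla(U_{N+1}-U_N)|^2\,d^3x .
\]
Integrating the first relation and adding the other two gives Eq.~(\ref{descent}).

(ii) A mass $M'$ of density at most $\bar\rho$ produces a potential of magnitude at most $\kappa\bar\rho^{1/3}M'^{2/3}$, where $\kappa=2\pi(3/4\pi)^{2/3}$. By (E) we can choose $\bar\rho\ge\sup\rho_0$ with
\[
\varrho(\kappa\bar\rho^{1/3}M_0^{2/3})\le\bar\rho .
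\]
We assume $\rho_N\le\bar\rho$ and argue by induction. None of the constants in this part depends on $N$ or $L$.

First we show that $U_N$ decays uniformly. Consider a ball of radius $r$ about $x$. Rotating it about the axis, or translating it toward the equatorial plane, gives $p$ disjoint balls, each containing at least as much mass. The number $p$ tends to infinity with $|x|$. Hence
\[
|U_N(x)|\le M_0/r+\kappa\bar\rho^{1/3}(M_0/p)^{2/3} .
\]
For each $\chi>0$ there is thus a radius $D(\chi)$ such that $|U_N|<\chi$ for $|x|>D(\chi)$.

Next we bound $|U_N|$ from below. By (i), $E[\rho_N]\le E[\rho_0]<0$. So there is a point at which $|U_N|\ge\chi_0\equiv2|E[\rho_0]|/M_0$, and it lies within $D(\chi_0)$ of the origin. Matter farther than $2M_0/\chi_0$ from this point contributes at most $\chi_0/2$ there. The matter within that distance therefore has mass at least $\bar m$, where $\kappa\bar\rho^{1/3}\bar m^{2/3}=\chi_0/2$. Consequently
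\[
|U_N(x)|\ge\frac{\bar m}{|x|+D_1} ,\qquad D_1=D(\chi_0)+2M_0/\chi_0 .
\]

Now put $\chi=\bar m/8\ell$, and fix $\ell$ so large that
\[
\frac{\bar m}{3\ell+D_1}-\frac{j(M_0)^2}{2\ell^2}\ge2\chi ,\qquad 6\pi\ell^3\varrho(\chi)>M_0 .
\]
The second condition can be met by (E). Take $L>\max[2\ell,D(\chi/2)]$, and large enough for $\B$ to contain the support of $\rho_0$.

Suppose that $\psi(L)\ge-\chi$. Since $\psi(L)-\psi(\varpi)\le j(M_0)^2/2\varpi^2$, we would have $H\ge\chi$ on the region $\ell\le\varpi\le2\ell$, $|z|\le\ell$. This region has volume $6\pi\ell^3$, so it would hold more than the mass $M_0$. Therefore $\psi\le\psi(L)<-\chi$. It follows that $\rho_{N+1}\le\varrho(|U_N|)\le\bar\rho$, and that $H\le-\chi/2$ on $\partial\B$.

(iii) The $U_N$ are bounded in $C^1$. Also $m_N\le A\varpi^2$ and $j(m)\le Am$, so $0\le\psi_N'\le A\varpi$. Positivity of the mass gives $\psi_{N+1}(L)\ge-\sup|U_N|$. Thus $\psi_N$, $U_N$ and $\rho_N$ are bounded and equicontinuous for $N\ge1$, and the Arzel\`a--Ascoli theorem applies.

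The energy is bounded below by (ii), so the right side of Eq.~(\ref{descent}) is summable. By Sobolev's inequality $U_{N+1}-U_N\to0$ in $L^6$, and by equicontinuity the convergence is uniform on $\B$. Passing to the limit in Eq.~(\ref{newt}) along a subsequence gives
\[
\rho_*=\varrho(\psi_*-U[\rho_*]) ,\qquad \psi_*'=j(m_*)^2/\varpi^3 .
\]
These are the equilibrium equations, and by (ii) the star does not touch $\partial\B$. $\square$

\subsection{The convergence factor}

From now on we assume $j\in C^1[0,M_0]$. Let $\rho_*$ be a fixed point of the Newtonian iteration whose enthalpy $H_*$ is negative on $\partial\B$. Define
\[
a(x)=\varrho'(H_*)\ge0 ,\qquad b(\varpi)=2j(m_*)j'(m_*)/\varpi^3\ge0 .
\]
The linearization of step~2 maps $\delta V$ to the solution $\delta\rho=\mathcal{D}\,\delta V$ of
\begin{equation}
\delta\rho=a\,(\delta\psi-\delta V) ,\qquad \delta\psi'=b\,\delta m ,\qquad \delta m(L)=0 ,
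\label{lin}
\end{equation}
where $\delta m(\varpi)$ is the mass of $\delta\rho$ inside radius $\varpi$. Part~2 of the Appendix shows that this problem is uniquely solvable. The linearized cycle is $\mathcal{K}\,\delta V=U[\mathcal{D}\,\delta V]$. It is a compact operator on the continuous functions on $\B$ with our symmetries.

Introduce the nonnegative quadratic forms
\begin{equation}
\mathcal{P}=\int\frac{|\delta\rho|^2}{a}\,d^3x ,\qquad
\mathcal{T}=\int b\,|\delta m|^2\,d\varpi ,\qquad
\mathcal{W}=-\int\overline{\delta\rho}\;U[\delta\rho]\,d^3x ,
\end{equation}
and set
\begin{equation}
q=\sup\frac{\mathcal{W}}{\mathcal{P}+\mathcal{T}} .
\label{q}
\end{equation}
The supremum is over nonzero axisymmetric $\delta\rho$ that are even in $z$, are supported in the star, and have zero total mass and finite $\mathcal{P}$.

\begin{proposition}\label{prop:rate}
The spectrum of $\mathcal{K}$ lies in $[0,q]$, and $q$ is an eigenvalue.
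\end{proposition}

\textit{Proof.} Since $\mathcal{K}$ is compact, its nonzero spectrum consists of eigenvalues. Let $\mathcal{K}\,\delta V=\lambda\,\delta V$ with $\lambda\ne0$, and put $\delta\rho=\mathcal{D}\,\delta V$. Then $\delta V=U[\delta\rho]/\lambda$. Multiply the first of Eqs.~(\ref{lin}) by $\overline{\delta\rho}/a$ and integrate over the star. An integration by parts gives $\int\overline{\delta\rho}\,\delta\psi\,d^3x=-\mathcal{T}$. Hence $\mathcal{P}+\mathcal{T}=\mathcal{W}/\lambda$, and $0<\lambda\le q$.

The form $\mathcal{P}$ controls the $L^2$ norm, and $U$ is compact on $L^2(\B)$. So the supremum in Eq.~(\ref{q}) is finite and attained. The Euler--Lagrange equation of a maximizer is Eq.~(\ref{lin}) with $\delta V=U[\delta\rho]/q$, which says that $\mathcal{K}\,\delta V=q\,\delta V$. $\square$

The second variation of $E$ is $\mathcal{P}+\mathcal{T}-\mathcal{W}$. Thus $q<1$ exactly when this variation is positive definite on the perturbations in Eq.~(\ref{q}). If $q>1$, the fixed point is linearly unstable under the iteration. Lin and Wang~\cite{lw22} showed, for the class of Rayleigh-stable stars they consider, that nonnegativity of the same form on mass-preserving perturbations is equivalent to axisymmetric spectral stability. The condition $q<1$ is therefore a strict form of axisymmetric stability. It does not exclude stars that are unstable to the bar mode.

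For example, a nonrotating polytrope with $1<n<3$ has a nonnegative second variation whose only null vectors are the translations~\cite{lz22}. Our symmetries exclude these, so $q<1$. The cycle is continuously differentiable in the potential and in the amplitude of $j$ (Part~2 of the Appendix). By the implicit function theorem and the upper semicontinuity of the spectral radius, the slowly rotating continuations of this star also have $q<1$. For a rapidly rotating model, $q$ can be found by power iteration with $\mathcal{K}$.

The calculation also shows why the usual schemes can need damping. Suppose that $m_N$ replaces $m_{N+1}$ in Eq.~(\ref{newt}), with the mass still held fixed. The same multiplication then gives $\lambda=(\mathcal{W}-\mathcal{T})/\mathcal{P}$ for each nonzero eigenvalue. A mode with $\mathcal{T}>\mathcal{P}+\mathcal{W}$ has $\lambda<-1$, although it is energetically stable. Solving for the new mass distribution moves $\mathcal{T}$ to the denominator and removes all negative eigenvalues.

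\subsection{Convergence in general relativity}

We hold $\varrho$, $M_0$ and $j$ fixed, so that large $c$ means small compactness. With $\langle x\rangle=(1+|x|^2)^{1/2}$, we use the norms
\begin{equation}
\|k\|=\sum_{i=0}^2\|\langle x\rangle^i\partial^ik\|_{L^4(\mathbb{R}^3)} ,\qquad
\|X\|=\|k\|+\sup_\B|\Omega|+\sup_\B|\mu| .
\label{norm}
\end{equation}
Let $X_*=(-2U[\rho_*]I,\Omega_*,\mu_*)$ be the state of the Newtonian star.

\begin{theorem}\label{thm:gr}
Assume (E), (J), $j\in C^1[0,M_0]$ and $j'(0)>0$. Let $\rho_*$ be a fixed point of the Newtonian iteration with $H_*<0$ on $\partial\B$, $\rho_*(0)>0$ and $q<1$. For each $q'\in(q,1)$ there are positive constants $c_0$, $r_0$, $\Lambda$ and $A$ such that the following hold for all $c_0\le c\le\infty$.

(i) Suppose that $\|X_0-X_*\|\le r_0$, and that $\varpi|\nabla\Omega|$ and $\varpi|\nabla\mu|$ are at most $\Lambda$ in the state $X_0$. Then every cycle of the iteration starting at $X_0$ is well defined, and
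\begin{equation}
\|X_N-X_c\|\le A\,q'^{\,N} .
\end{equation}
The limit $X_c$ is independent of $X_0$, and $\|X_c-X_*\|\le A/c$.

(ii) For finite $c$, the limit is an asymptotically flat $C^2$ solution of the full Einstein equations. Its source is a compactly supported perfect fluid with baryon mass $M_0$ and distribution $j(m)$.

(iii) If $\rho_*$ is a limit point of a sequence in Theorem~\ref{thm:global}, then every sufficiently late state of that sequence is allowed as $X_0$.
\end{theorem}

No smallness of the rotation rate or of the flattening is assumed. By part (iii), the two stages together lead from an arbitrary bound admissible guess to an exact relativistic star, whenever the Newtonian stage has a limit point satisfying the hypotheses.

The estimates in the Appendix show that the expressions~(\ref{T}) and~(\ref{W}) are Lipschitz functions of the state, uniformly in $c$. The value of $\beta$ computed in the $N$th cycle therefore differs from its exact relativistic value by $O(q'^{\,N})$. It has no post-Newtonian truncation error.

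\section{\label{sec:con}Conclusions}

We have extended the SCF method with prescribed $j(m)$ from 1PN order to full general relativity. In terms of the label $s=\sqrt{j/\Omega}$, the rotational constraint is solved exactly, and the rotation law $F(\Omega)$ is an output of the calculation. Each cycle consists of one shooting problem and a set of flat Poisson equations.

The iteration needs no damping. In Newtonian gravity it decreases the energy and approaches the set of equilibria from any bound admissible guess. Its convergence factor is the quotient~(\ref{q}), which ties convergence to axisymmetric stability. In general relativity it converges with any factor between $q$ and $1$ when the compactness is small enough.

Several limitations remain. The constant $c_0$ is not explicit, so we have not proved convergence at the compactness of a real neutron star. For rapid rotation, $q<1$ is a hypothesis to be checked on the Newtonian model. Theorem~\ref{thm:gr} excludes toroidal stars. It also requires a finite $j'(M_0)$, so the distribution of a rigidly rotating progenitor, which Theorem~\ref{thm:global} covers as it stands, must be smoothed in an arbitrarily small outer mass fraction. Finally, the theorems concern the continuum equations, and we have not implemented the method. A natural first application would be to recompute Liu's models and test whether the decrease of $\beta$ survives beyond 1PN order.

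\appendix*

\section{Proof of Theorem~\ref{thm:gr}}

Norms of functions on $\B$ or on $[0,2L]$ are supremum norms. The symbol $\delta$ denotes the difference between the values of a quantity for two states. The constants $A$ are independent of $c$ and of the parameters $r$ and $\theta$ chosen in Part~5.

The norm of $k$ in Eq.~(\ref{norm}) is that of the weighted Sobolev space $W^{2,4}_{-3/4}$. We use two standard facts~\cite{bartnik86}. First, $\Delta$ is an isomorphism from this space onto the space of functions $f$ with $\langle x\rangle^2f\in L^4$. Second, its elements are locally $C^{1,1/4}$ and satisfy
\begin{equation}
|k|+\langle x\rangle|\partial k|\le A\|k\|\langle x\rangle^{-3/4} .
\label{embed}
\end{equation}
It follows that $\mathcal{N}$ is a Lipschitz map from bounded sets of the first space into the second, uniformly for large $c$. Every step of the cycle preserves the symmetries, since these are linear maps of the Cartesian coordinates under which the equations are covariant.

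\subsection*{1. The coefficients}

Since $\rho_*(0)>0$ and $j'(0)>0$, the function $\Omega_*=j(m_*)/\varpi^2$ has a positive minimum on $\B$. We consider only states with $\|X-X_*\|\le1$, $\Omega\ge\frac12\min\Omega_*$, and
\begin{equation}
\varpi|\nabla\Omega|\le\Lambda ,\qquad\varpi|\nabla\mu|\le\Lambda .
\label{grad}
\end{equation}
The constant $\Lambda$ is fixed in Part~3.

On the half-plane $y=0$, $x>0$ we have $R^2=\varpi^2(1+k_{yy}/c^2)$ and
\[
\omega=-\frac{k_{0y}/\varpi}{c\,(1+k_{yy}/c^2)} .
\]
The component $k_{0y}$ is $C^1$ and vanishes on the axis. So $f=k_{0y}/\varpi$ is continuous, and $|f|+\varpi|\nabla f|\le A\|k\|$.

Put $\sigma=s/\varpi$. By Eqs.~(\ref{Gamma}) and (\ref{s})--(\ref{w}), the quantities $\sigma$, $w$, $V$ and $c^2(\Gamma-1)$ are smooth functions of $1/c$, $\varpi$, $f$, $\Omega$, $\mu$ and the components of $k$. At $1/c=0$ the first three equal $1$, $1$ and $-k_{00}/2$. Therefore
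\begin{align}
\|\sigma-1\|+\|w-1\|+\|V+\tfrac12k_{00}\|&\le A/c , \label{c1}\\
\|\delta\sigma\|+\|\delta w\|+\|\delta V+\tfrac12\delta k_{00}\|&\le A\|\delta X\|/c , \label{c2}
\end{align}
and $\varpi|\nabla\sigma|\le A(1+\Lambda)/c$. For large $c$, depending on $\Lambda$, we obtain
\begin{equation}
|\sigma-1|+\varpi|\nabla\sigma|\le\tfrac14 .
\label{adm}
\end{equation}
This implies $\partial_\varpi s\ge3/4$, $s<2L$ and $\varpi|\nabla s|\le2s$. In particular, Lemma~\ref{lem:shoot} applies.

\subsection*{2. The shooting problem}

In this part, $(V,w,\sigma)$ are arbitrary continuous data near $(U[\rho_*],1,1)$ that satisfy Eq.~(\ref{adm}). Extend $j$ as a $C^1$ function. The choice of extension does not matter, because every solution has $0\le m\le M_0$.

The unknown is $Y=(\hat m,C)\in C[0,2L]\times\mathbb{R}$, where $\hat m=m/\xi^2$. Equation~(\ref{shoot2}) defines $\psi$ in terms of $Y$. Since $j(0)=0$, the map $Y\mapsto\psi\in C^1[0,2L]$ is continuously differentiable. The remaining conditions are $\mathcal{F}=0$, where
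\[
\mathcal{F}(Y,V,w,\sigma)=\left(\hat m-\frac1{\xi^2}\int_{s<\xi}w\,\varrho(\psi(s)-V)\,d^3x ,\ \ 4L^2\hat m(2L)-M_0\right) .
\]
The first component is continuous at $\xi=0$, since the integral divided by $\xi^2$ tends to $\pi\int w\varrho\,\sigma^{-2}dz$, taken along the axis.

The symmetric difference of the sets $\{\varpi\sigma_1<\xi\}$ and $\{\varpi\sigma_2<\xi\}$ lies in the layer $|\varpi\sigma_1-\xi|\le2\xi\|\delta\sigma\|$. By Eq.~(\ref{vol}), its volume is at most $A\xi^2\|\delta\sigma\|$. Also $|\psi(\varpi\sigma_1)-\psi(\varpi\sigma_2)|\le L\|\psi'\|\,\|\delta\sigma\|$. Hence $\mathcal{F}$ is Lipschitz in $(w,\sigma)$.

The map $\mathcal{F}$ is differentiable in $(Y,V)$. The derivative of the integral is
\[
\frac1{\xi^2}\int_{s<\xi}w\,\varrho'(\psi(s)-V)\,[\delta\psi(s)-\delta V]\,d^3x .
\]
This is continuous in operator norm with respect to all four arguments. To see this, use the same two estimates, the bound $\|\delta\psi\|_{C^1}\le A\|\delta Y\|$, and the local uniform continuity of $\varrho'$.

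We claim that $\partial_Y\mathcal{F}$ is invertible at the Newtonian star. Given $f_1\in C[0,2L]$ and $f_2\in\mathbb{R}$, we must solve
\[
\delta m(\xi)=\int_{\varpi<\xi}a\,\delta\psi\,d^3x+\xi^2f_1(\xi) ,\qquad
\delta\psi(\xi)=\delta C+\int_0^\xi b\,\delta m\,d\xi' ,\qquad \delta m(2L)=f_2 .
\]
Since $b\le A/\xi$, the first two equations are a linear Volterra system for $\delta m/\xi^2$ with a bounded kernel. They have a unique solution for each $\delta C$. For $f_1=0$ and $\delta C=1$, the signs of $a$ and $b$ give $\delta\psi\ge1$, and so $\delta m(2L)\ge\int a\,d^3x>0$. Exactly one $\delta C$ therefore satisfies the third equation. This proves the claim and the unique solvability of Eq.~(\ref{lin}).

Let $\mathcal{F}_Y$ and $\mathcal{F}_V$ be the derivatives at the Newtonian star. For nearby data, $Y\mapsto Y-\mathcal{F}_Y^{-1}\mathcal{F}$ is a contraction of a small ball about $Y_*$. Its fixed point is the solution of Lemma~\ref{lem:shoot}.

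Subtract the equations $\mathcal{F}=0$ for two sets of data. The mean value theorem in $(Y,V)$ and the Lipschitz bound in $(w,\sigma)$ give
\begin{equation}
\|\delta Y+\mathcal{F}_Y^{-1}\mathcal{F}_V\,\delta V\|\le\zeta\|\delta V\|+A(\|\delta w\|+\|\delta\sigma\|) .
\label{dY}
\end{equation}
Here and below, $\zeta$ denotes a number that tends to zero as the neighborhood of the data shrinks. Inserting Eq.~(\ref{dY}) in $\rho^+=\varrho(\psi(s)-V)$ yields
\begin{equation}
\|\delta\rho^+-\mathcal{D}\,\delta V\|\le\zeta\|\delta V\|+A(\|\delta w\|+\|\delta\sigma\|) .
\label{drho}
\end{equation}

\subsection*{3. The new rotation}

Write $\Omega^+=\tilde\Omega(s)$ and $\mu^+=\tilde\mu(s)$, with $\tilde\Omega$ and $\tilde\mu$ given by Eq.~(\ref{psi}). The function $w\rho^+$ is bounded, so Eq.~(\ref{vol}) gives $0\le m'\le A\xi$. Also
\[
\xi\tilde\Omega'=j'(m)\,m'/\xi-2\tilde\Omega ,\qquad \tilde\mu'=-j(m)\,\tilde\Omega' .
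\]
Thus $|\xi\tilde\Omega'|$ and $|\xi\tilde\mu'|$ are bounded uniformly over the data of Part~2. We define $\Lambda$ to be twice this bound. Since $\varpi|\nabla s|\le2s$, the new state again satisfies Eq.~(\ref{grad}).

The functions $\tilde\Omega$ and $\tilde\mu$ depend on $Y$ in a Lipschitz manner. Changing their argument from $\varpi\sigma_1$ to $\varpi\sigma_2$ changes them by at most $\Lambda\|\delta\sigma\|$. Equations~(\ref{c2}) and~(\ref{dY}) therefore give
\begin{equation}
\|\delta\Omega^+\|+\|\delta\mu^+\|\le A\|\delta k\|+A\|\delta X\|/c .
\label{dOm}
\end{equation}

\subsection*{4. The new metric}

By Eq.~(\ref{S}), $S=\frac12\rho^+I+S_1/c$. The remainder $S_1$ is supported in $\B$, and is a bounded Lipschitz function of $H^+$ and $X$, uniformly in $c$. Combining this with Eqs.~(\ref{c2}) and~(\ref{drho}) and the estimate for $\mathcal{N}$, we find
\begin{equation}
\|\delta k^+-\mathcal{L}\,\delta k\|\le\zeta\|\delta k\|+A\|\delta X\|/c ,\qquad
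\mathcal{L}\,\delta k=U[\mathcal{D}\,\delta k_{00}]\,I .
\label{dk}
\end{equation}
The same estimates, with Eq.~(\ref{c1}) in place of Eq.~(\ref{c2}), give
\begin{equation}
\|X_*^+-X_*\|\le A/c .
\label{defect}
\end{equation}

\subsection*{5. Contraction}

We have $\mathcal{L}^N\delta k=U[\mathcal{D}\mathcal{K}^{N-1}\delta k_{00}]\,I$. By Proposition~\ref{prop:rate}, the spectral radius of $\mathcal{L}$ is at most $q$. Choose $q_1\in(q,q')$. Then
\[
\|k\|_1=\sup_{N\ge0}q_1^{-N}\|\mathcal{L}^Nk\|
\]
is an equivalent norm, in which $\mathcal{L}$ has norm at most $q_1$. For $0<\theta<1$, put $\|X\|_\theta=\|k\|_1+\theta(\|\Omega\|+\|\mu\|)$.

Let $\mathcal{S}$ be the set of states with $\|X-X_*\|_\theta\le r$ that satisfy Eq.~(\ref{grad}). It is complete, because Eq.~(\ref{grad}) is preserved under uniform limits. Equations~(\ref{dOm}) and~(\ref{dk}) give, on $\mathcal{S}$,
\[
\|\delta X^+\|_\theta\le\left(q_1+A\zeta+A\theta+\frac{A}{c\,\theta}\right)\|\delta X\|_\theta .
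\]
Choose first $\theta$, then $r$, and then $c_0$. We can arrange that the restrictions of Parts~1 and~2 hold on $\mathcal{S}$, that $H^+<0$ on $\partial\B$, that the factor in parentheses is at most $q'$, and, by Eq.~(\ref{defect}), that $\|X_*^+-X_*\|_\theta\le(1-q')r$.

The cycle is then a contraction of $\mathcal{S}$ into itself. Banach's fixed point theorem and Eq.~(\ref{defect}) prove part (i).

If $\rho_*$ is a limit point of a Newtonian sequence, then $U_N$ is arbitrarily close to $U[\rho_*]$ for some $N$. By Parts~2 and~3, the next state lies in $\mathcal{S}$. The sequence then converges to $X_*$, by the contraction property at $c=\infty$. This proves part (iii).

\subsection*{6. The gauge condition}

It remains to show that $Z=0$ at the fixed point. By Eq.~(\ref{grad}), the velocity field $\Omega\,\partial_\varphi$ has Lipschitz Cartesian components. The enthalpy is also Lipschitz, because $\tilde\mu'=-j\tilde\Omega'$ is bounded. It is negative on $\partial\B$, so the stress-energy tensor, extended by zero, is Lipschitz on $\mathbb{R}^3$. As shown in Section~\ref{sec:num}, the Euler equation holds almost everywhere in the fluid. Hence $\nabla^\alpha T_{\alpha\beta}=0$ in the sense of distributions.

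Interior elliptic regularity for Eq.~(\ref{field}) now gives $k\in C^{2,1/4}_{\rm loc}\cap W^{3,4}_{\rm loc}$. By Eq.~(\ref{ricci}), the reduced equations can be written as
\[
G_{\alpha\beta}-\nabla_{(\alpha}Z_{\beta)}+\tfrac12g_{\alpha\beta}\nabla^\nu Z_\nu=8\pi T_{\alpha\beta}/c^4 .
\]
Taking the divergence and using the Bianchi identity gives $\nabla^\alpha\nabla_\alpha Z_\beta+R_\beta{}^\alpha Z_\alpha=0$. In coordinates, this implies
\[
\left|\partial_i(g^{il}\partial_lZ_\beta)\right|\le\frac{A}{c^2}\left[\,|\partial k|\,|\partial Z|+(|\partial^2k|+|\partial k|^2)\,|Z|\,\right] .
\]

By H\"older's inequality and Eq.~(\ref{embed}), $Z$ and $\partial Z$ lie in $L^2$. In addition, $|\partial k|\le A/|x|$, and $|\partial^2k|+|\partial k|^2$ is bounded in $L^{3/2}$. Multiply $\partial_i(g^{il}\partial_lZ_\beta)$ by $Z_\beta$, sum over $\beta$, and integrate by parts. Hardy's inequality $\|Z/|x|\|_{L^2}\le2\|\partial Z\|_{L^2}$ and Sobolev's inequality $\|Z\|_{L^6}\le A\|\partial Z\|_{L^2}$ give
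\[
\|\partial Z\|_{L^2}^2\le\frac{A}{c^2}\,\|\partial Z\|_{L^2}^2 .
\]
After increasing $c_0$ if necessary, we conclude that $Z=0$. The metric therefore solves the full Einstein equations, and it is asymptotically flat by Eq.~(\ref{embed}). This proves part (ii). $\square$

\begin{thebibliography}{99}

\bibitem{liu01} Y.T. Liu and L. Lindblom, Mon. Not. R. Astron. Soc. \textbf{324}, 1063 (2001).

\bibitem{om68} J.P. Ostriker and J.W.-K. Mark, Astrophys. J. \textbf{151}, 1075 (1968).

\bibitem{hachisu86} I. Hachisu, Astrophys. J. Suppl. \textbf{61}, 479 (1986).

\bibitem{pickett96} B.K. Pickett, R.H. Durisen and G.A. Davis, Astrophys. J. \textbf{458}, 714 (1996).

\bibitem{keh89} H. Komatsu, Y. Eriguchi and I. Hachisu, Mon. Not. R. Astron. Soc. \textbf{237}, 355 (1989); \textbf{239}, 153 (1989).

\bibitem{cst92} G.B. Cook, S.L. Shapiro and S.A. Teukolsky, Astrophys. J. \textbf{398}, 203 (1992).

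\bibitem{liu02} Y.T. Liu, \textit{Post-Newtonian Models of Differentially Rotating Neutron Stars}, arXiv:gr-qc/0207097.

\bibitem{okawa22} H. Okawa, K. Fujisawa, N. Yasutake, M. Ogata, Y. Yamamoto and S. Yamada, arXiv:2204.09943.

\bibitem{price09} R.H. Price, C. Markakis and J.L. Friedman, arXiv:0903.3074.

\bibitem{schaudt96} U.M. Schaudt and H. Pfister, Phys. Rev. Lett. \textbf{77}, 3284 (1996); see also E. Gourgoulhon, arXiv:1003.5015, Sec.~3.5.1.

\bibitem{akr24} H. Andr\'easson, M. Kunze and G. Rein, arXiv:2412.01544.

\bibitem{heilig95} U. Heilig, Commun. Math. Phys. \textbf{166}, 457 (1995).

\bibitem{makino} T. Makino, arXiv:1705.07392; arXiv:2008.13179.

\bibitem{et88} A. Eydeland and B. Turkington, J. Comput. Phys. \textbf{78}, 194 (1988).

\bibitem{aj94} G. Auchmuty and W. Jia, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{28}, 575 (1994).

\bibitem{yr03} A.L. Yuille and A. Rangarajan, Neural Comput. \textbf{15}, 915 (2003).

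\bibitem{ab71} J.F.G. Auchmuty and R. Beals, Arch. Ration. Mech. Anal. \textbf{43}, 255 (1971).

\bibitem{bardeen70} J.M. Bardeen, Astrophys. J. \textbf{162}, 71 (1970).

\bibitem{vz} M.A. Abramowicz, Acta Astron. \textbf{21}, 81 (1971); S.K. Chakrabarti, Astrophys. J. \textbf{288}, 1 (1985).

\bibitem{cb09} Y. Choquet-Bruhat, \textit{General Relativity and the Einstein Equations} (Oxford University Press, 2009).

\bibitem{lw22} Z. Lin and Y. Wang, \textit{Stability of Rotating Gaseous Stars}, arXiv:2209.00171.

\bibitem{lz22} Z. Lin and C. Zeng, Commun. Pure Appl. Math. \textbf{75}, 2511 (2022).

\bibitem{bartnik86} R. Bartnik, Commun. Pure Appl. Math. \textbf{39}, 661 (1986), Theorems 1.2 and 1.7.

\end{thebibliography}
\end{document}
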